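\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Partition structures with a finite-dimensional sufficient statistic}

\vspace{8mm}
{\bf Abstract}
\end{center}

The Gibbs random partitions are the partition structures whose conditional distributions are $A$-hypergeometric for the two-row matrix of the rational normal curve. We give the classification for any finite number of rows. Suppose that the entries of $A$ are integers of polynomial growth, that the statistic defined by $A$ is minimal sufficient, and that the number of species is unbounded. Then the statistic is built from the number of singletons and finitely many power sums of the cluster sizes, and the weights are those of Gnedin and Pitman. Apart from a component with boundedly many atoms, the prior is a mixture of Gibbs priors with dust, each multiplied by a polynomial in the power sums of the atoms. Conversely, all these priors have sufficient statistics of finite dimension. We also find all positive partition structures in which the probability of a new species depends only on the sample size, the number of observed species and finitely many counts of rare species. Among those counts, only the singletons can matter.

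\section{Introduction}

An $A$-hypergeometric distribution is the law of a vector of independent Poisson counts given the value of an integer linear statistic \cite{TKT}. It is the basic distribution of exact conditional inference \cite{DS}. Mano \cite{Mano} observed that it also governs random partitions. If $s_j$ is the number of clusters of size $j$ in a Gibbs random partition, then the law of $(s_1,s_2,\dots)$, given the sample size and the number of clusters, is $A$-hypergeometric for a matrix of two rows. His similar tests and conditional likelihood rest on this fact, while his exact sampler works for any number of rows.

A model for species sampling must be consistent as the sample grows, that is, it must be a partition structure in the sense of Kingman \cite{Kingman}. For two rows, Gnedin and Pitman \cite{GP} proved that consistency forces the weights $(1-\alpha)_{j-1}$, and they found all the extreme laws. The resulting priors are central in Bayesian nonparametrics, because their predictive rules depend on the past through only two numbers \cite{DeBlasi,BBFT}. For the same reason, their probability of discovering a new species ignores the observed frequencies, unlike the Good--Turing estimate \cite{Good}. The contaminated Gibbs-type priors of Camerlenghi et al.\ \cite{CCO} add one more statistic, the number of singletons. To our knowledge it has not been determined which other statistics can be added. For independent observations the corresponding question is answered by the Darmois--Koopman--Pitman theorem \cite{Koopman}.

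In this paper we prove such a theorem for partition structures. The only further statistics are the power sums of the cluster sizes. They do occur, and they come from multiplying a Gibbs prior by a polynomial in the power sums of its atoms. We assume that $A$ has polynomial growth, which cannot be omitted, and that its statistic is minimal sufficient. Minimality is needed only to prove that the rows of $A$ are polynomials; we do not know whether the description of the priors remains true without it.

The sections are arranged as follows. Section~\ref{s:main} states the classification. In Section~\ref{s:poly}, we construct the polynomial Gibbs partitions and compute their sufficient statistics. Section~\ref{s:ideal} shows that consistency makes the ideal of relations of a partition structure stable under a derivation. Together with the integrality of $A$, this forces the rows to be polynomials. In Section~\ref{s:Kingman}, Kamke's extension of Waring's theorem turns the relations into differential equations for the law of the atoms, and we solve them. Section~\ref{s:new} applies the result to the probability of a new species.

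\section{Partition structures and sufficient statistics}\label{s:main}

In this section we fix the notation, recall Kingman's representation and the case of two rows, and state the main theorems.

A \emph{size index} is a finitely supported sequence $s=(s_1,s_2,\dots)$ of non-negative integers. Put $n=n(s)=\sum js_j$ and $k=k(s)=\sum s_j$, and let $e_j$ be the $j$-th unit vector. A \emph{partition structure} is a function $p\ge0$ with $p(0)=1$ and
\begin{equation}\label{cons}
 p(s)=p(s+e_1)+\sum_{j\ge1}s_j\,p(s-e_j+e_{j+1}).
\end{equation}
Here $p(s)$ is the probability of one specified partition of $\{1,\dots,n\}$ with size index $s$. We call $p$ \emph{positive} if $p(s)>0$ for all $s$.

Throughout, $A$ is an integer matrix with finitely many rows and with columns $a_1,a_2,\dots$. Its row space is assumed to contain $(1,1,1,\dots)$ and $(1,2,3,\dots)$. We write $\ker A$ for the finitely supported integer vectors $z$ with $Az=0$, and $z=z^+-z^-$ for the decomposition into positive and negative parts. Let $w=(w_j)$ be a positive sequence. The size index of a sample has probability $n!\,p(s)/\prod_j(j!^{s_j}s_j!)$. Hence its law given $As=b$ is the $A$-hypergeometric distribution
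\[
 \frac1{Z_A(b;x)}\frac{x^s}{s!},\qquad x_j=\frac{w_j}{j!},
\]
for every $b$, if and only if
\begin{equation}\label{prod}
 p(s)=V(As)\,w^s,\qquad w^s:=\prod_jw_j^{s_j},
\end{equation}
for some function $V$. Let $\cP(A,w)$ be the family of all partition structures of the form (\ref{prod}). It is unchanged by the \emph{torus action} $w_j\mapsto w_je^{c\cdot a_j}$.

The statistic $As$ is \emph{minimal sufficient} if the following holds: whenever $n(s)=n(s')$ and there is a constant $c$ with $p(s)=c\,p(s')$ for all $p\in\cP(A,w)$, we have $As=As'$. This is the case as soon as $As$ is minimal sufficient for some subfamily. We say that $A$ has \emph{polynomial growth} if $|a_j|\le Cj^C$ for some $C$. Then $As$ takes only polynomially many values on samples of size $n$.

The form (\ref{prod}) has a predictive meaning.

\begin{proposition}\label{p:pred}
For a positive partition structure $p$, the following are equivalent.
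\begin{enumerate}
\item $p\in\cP(A,w)$ for some $w$.
\item The probability that the next observation forms a new cluster depends only on $As$, and the probability that it joins a given cluster of size $j$ depends only on $As$ and $j$.
\item For each $j$, the ratio $q_j(s):=p(s+e_j)/p(s)$ depends only on $As$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2). Since $q_j(s)$ is a product of $j$ successive predictive probabilities, (2) implies (3). Assume (3). If $As=As'$, the ratio $p(s)/p(s')$ does not change when the same $e_j$ is added to $s$ and $s'$. So it depends only on $s-s'$, and it defines a homomorphism $\ker A\to\mathbb R_{>0}$. The target is divisible, so this homomorphism extends to one of the form $z\mapsto w^z$. This gives (\ref{prod}).
\end{proof}

A \emph{paintbox} $\omega$ consists of finitely or infinitely many positive masses $u_1\ge u_2\ge\cdots$, called \emph{atoms}, and a mass of \emph{dust}, with total mass $|\omega|\le1$. Let $N(\omega)$ be the number of atoms, and put $\pi_l(\omega)=\sum u_i^l$ for $l\ge2$. Assign distinct atoms to the clusters of a partition with size index $s$, allowing any number of singletons to be assigned to the dust instead. Let $p_\omega(s)$ be the sum, over all assignments, of the product of the assigned masses raised to the cluster sizes. By Kingman's theorem \cite{Kingman,CSP}, the partition structures are exactly the functions $p=\int p_\omega\,\mu(d\omega)$, where $\mu$ is a probability measure on $\{|\omega|=1\}$, determined by $p$. Such a $p$ is positive if and only if $N$ is unbounded under $\mu$.

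The definition gives
\begin{equation}\label{mult}
 \pi_l(\omega)\,p_\omega(s)=p_\omega(s+e_l)+\sum_js_j\,p_\omega(s-e_j+e_{j+l}),
\end{equation}
and the same identity with $l=1$ for $|\omega|\,p_\omega(s)$. The functions $|\omega|,\pi_2,\pi_3,\dots$ separate paintboxes and make the set of paintboxes a compact space. It follows that the integrals of the functions $p_\omega(s)$ determine a finite signed measure on this space.

Let $C_K(du,d\omega')$ be the $K$-th Campbell measure of $\mu$. It is obtained by summing over all ordered choices $u=(u_1,\dots,u_K)$ of distinct atoms of $\omega$, with $\omega'$ the paintbox that remains. We have $\int u_1\cdots u_K\,dC_K\le1$. For a tuple $\nu=(\nu_1,\dots,\nu_K)$ of integers $\nu_i\ge2$, write $[\nu]=e_{\nu_1}+\dots+e_{\nu_K}$. Then
\begin{equation}\label{camp}
 p(s+[\nu])=\int u^\nu\,p_{\omega'}(s)\,C_K(du,d\omega').
\end{equation}

We recall the laws $G_{\alpha,\theta}$ of Gnedin and Pitman. None of them has dust.
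\begin{itemize}
\item For $\alpha=-\infty$ and $\theta\in\{1,2,\dots\}$, there are $\theta$ equal atoms.
\item For $-\infty<\alpha<0$ and $\theta\in\{1,2,\dots\}$, there are $\theta$ atoms with the symmetric Dirichlet law of parameter $-\alpha$.
\item For $0\le\alpha<1$ and $\theta>0$, the atoms form a Poisson process of intensity $\theta u^{-1-\alpha}du$ on $(0,1]$, conditioned to have sum one \cite{PK}.
\end{itemize}
Put $w_{\alpha,j}=(1-\alpha)_{j-1}$, where $(x)_i=x(x+1)\cdots(x+i-1)$, and $w_{-\infty,j}=1$. The partition structure of $G_{\alpha,\theta}$ has the form $V_{n,k}\,w_\alpha^s$ \cite{GP,PK}. For $0<\rho\le1$, let $G_{\alpha,\theta,\rho}$ be obtained by multiplying all atoms by $\rho$ and adding dust of mass $1-\rho$.

\begin{definition}
Give $\pi_l$ the weight $l$. A \emph{polynomial Gibbs partition} of index $\alpha$ and degree at most $D$ is a partition structure whose measure $\mu$ is a mixture of probability measures
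\[
 F\bigl(\pi_2(\omega),\dots,\pi_D(\omega)\bigr)\,G_{\alpha,\theta,\rho}(d\omega),
\]
where $F$ is a polynomial of weight at most $D$. The mixture is over $(\theta,\rho,F)$, with $\alpha$ fixed.
\end{definition}

\begin{theorem}\label{t:main}
Suppose that $A$ has polynomial growth, that $\cP(A,w)$ has a positive member, and that $As$ is minimal sufficient. Then there are $\alpha\in[-\infty,1)$ and integers $D,K$ with the following properties.
\begin{enumerate}
\item On $j\ge2$, each row of $A$ is a polynomial in $j$.
\item Up to the torus action, $w_j=w_{\alpha,j}$ for $j\ge2$.
\item Every member of $\cP(A,w)$ is a mixture of a polynomial Gibbs partition of index $\alpha$ and degree at most $D$, and a partition structure with fewer than $K$ atoms.
\end{enumerate}
\end{theorem}

For statistics made of power sums and counts of small clusters, minimality is not needed.

\begin{theorem}\label{t:poly}
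Suppose that each row of $A$ is a polynomial in $j$ for all large $j$, and that $\cP(A,w)$ has a positive member. Then assertion $(3)$ of Theorem~\ref{t:main} holds for some $\alpha\in[-\infty,1)$, $D$ and $K$. If the polynomials have degree at most one, we can take $D=0$ and $K=2$.
\end{theorem}

\section{Polynomial Gibbs partitions}\label{s:poly}

Here we show that every law allowed by Theorem~\ref{t:main} does have a sufficient statistic of finite dimension, and we give examples. Put $T_l(s)=\sum_jj^ls_j$. For $r\ge1$, let $A_r$ be the matrix with
\[
 A_rs=(s_1,\,k,\,n,\,T_2(s),\dots,T_r(s)).
\]

\begin{proposition}\label{p:conv}
A mixture of a polynomial Gibbs partition of index $\alpha$ and degree at most $D$, and a partition structure with fewer than $K$ atoms, belongs to $\cP(A_r,w_\alpha)$ for $r=\max\{D,K-1,1\}$.
\end{proposition}

\begin{proof}
With fewer than $K$ atoms, $p(s)=0$ unless $k-s_1<K$. In that case $A_rs$ gives the number of clusters of size at least two and the first $K-1$ power sums of their sizes. So it determines $s$, and (\ref{prod}) holds trivially.

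Let $\mathcal H_D$ be the set of polynomials of weight at most $D$ in $T_2,T_3,\dots$, where $T_l$ has weight $l$ and the coefficients are arbitrary functions of $(n,k,s_1)$. It suffices to show that
\[
 w_\alpha^{-s}\int F\,p_\omega(s)\,dG_{\alpha,\theta,\rho}\in\mathcal H_D
\]
for each monomial $F$ of weight $D$. For $F=1$, counting the singletons that come from the dust shows that the expression equals
\begin{equation}\label{dust}
 \sum_{i=0}^{s_1}\binom{s_1}{i}(1-\rho)^i\rho^{n-i}V_{n-i,k-i}\in\mathcal H_0 .
\end{equation}
For $\alpha=-\infty$ every $F$ is almost surely constant, and we are done. Otherwise suppose that $F$ gives $H\in\mathcal H_D$. By (\ref{mult}), $\pi_lF$ gives
\[
 w_{\alpha,l}H(s+e_l)+\sum_js_j\,(j-\alpha)_l\,H(s-e_j+e_{j+l}).
\]
The first term and the term $j=1$ lie in $\mathcal H_D$. For $j\ge2$, the factor multiplying $s_j$ is a polynomial of weight at most $D+l$ in $j,T_2,T_3,\dots$, where $j$ has weight one. Its coefficients depend only on $(n,k,s_1)$. Summation over $j\ge2$ replaces $j^i$ by $T_i-s_1$, so the total lies in $\mathcal H_{D+l}$.
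\end{proof}

\begin{example}
Let $p_{\alpha,\vartheta}$ be the Ewens--Pitman partition structure \cite{CSP} with $0\le\alpha<1$ and $\vartheta>-\alpha$. Its measure is a mixture of the $G_{\alpha,\theta}$. The posterior mean of $\pi_l$ is
\[
 h_l(s)=\frac{\sum_js_j(j-\alpha)_l+(\vartheta+k\alpha)(1-\alpha)_{l-1}}{(\vartheta+n)_l}.
\]
Multiplying the prior by $1+c\pi_2$ with $c\ge-1$ gives
\[
 p(s)=p_{\alpha,\vartheta}(s)\,\frac{1+c\,h_2(s)}{1+c\,h_2(0)} .
\]
Its conditional distributions are $A$-hypergeometric for the three rows $1,j,j^2$. The probability of a new species is
\[
 \frac{\vartheta+k\alpha}{\vartheta+n}\cdot\frac{1+c\,h_2(s+e_1)}{1+c\,h_2(s)},
\]
which depends on the Simpson index of the sample. Densities that are functions of $\pi_2$ are familiar from models of symmetric selection, where they are exponential \cite{Handa}.

The statistic $A_rs$ is minimal sufficient for $\cP(A_r,w_\alpha)$. Indeed, among samples of the same size, changing $\vartheta$ detects $k$. The densities $1+\pi_l$ then detect $T_2,\dots,T_r$, and (\ref{dust}) detects $s_1$.
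\end{example}

\begin{example}
The growth condition in Theorem~\ref{t:main} is needed. Take $m$ atoms of mass $1/(m+2)$ and one of mass $2/(m+2)$. With $[m]_k=m(m-1)\cdots(m-k+1)$, we have
\[
 p(s)=(m+2)^{-n}\Bigl([m]_k+[m]_{k-1}\sum_j2^js_j\Bigr).
\]
A mixture over all $m$ is a positive member of $\cP(A,w_{-\infty})$ for the rows $1,j,2^j$. The statistic is minimal sufficient, since the laws $G_{-\infty,\theta}$ detect $k$ and the laws above then detect $\sum2^js_j$.
\end{example}

\section{A differential ideal}\label{s:ideal}

In this section we translate consistency into algebra and prove that the rows of $A$ are polynomials for large $j$. We assume throughout that $\cP=\cP(A,w)$ has a positive member.

Let $R=\bC[y_1,y_2,\dots]$, with the derivation $\delta y_j=y_{j+1}$. Each $p$ defines a linear functional on $R$ by $\langle y^s\rangle_p=p(s)$, and (\ref{cons}) reads
\[
 \langle\delta f\rangle_p=\langle(1-y_1)f\rangle_p .
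\]
Put
\[
 J=\{f\in R:\ \langle fg\rangle_p=0\text{ for all }g\in R\text{ and }p\in\cP\}.
\]

\begin{lemma}\label{l:J}
The ideal $J$ is stable under $\delta$ and contains no monomial. It contains $y^{z^+}-w^zy^{z^-}$ for every $z\in\ker A$.
\end{lemma}

\begin{proof}
For $f\in J$ we have $\langle g\,\delta f\rangle_p=\langle(1-y_1)fg\rangle_p-\langle f\,\delta g\rangle_p=0$. The other assertions follow from the existence of a positive member and from (\ref{prod}).
\end{proof}

Let $B$ be obtained from $R/J$ by inverting all the $y_j$. It is a nonzero ring with a derivation, and $y^z=w^z$ in $B$ for $z\in\ker A$. Choose coordinates in which the columns of $A$ generate $\bZ^d$. Then $y_j=w_jt^{a_j}$ for some units $t_1,\dots,t_d$, so $B$ is finitely generated. Its minimal primes and its nilradical $\fn$ are stable under $\delta$ \cite{Seidenberg}. The units $\lambda_j=y_{j+1}/y_j=\delta y_j/y_j$ satisfy
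\begin{equation}\label{lam}
 \lambda_j=\sum_{i=1}^da_{ij}\frac{\delta t_i}{t_i},\qquad
 \lambda_{j+1}=\lambda_j+\frac{\delta\lambda_j}{\lambda_j}.
\end{equation}

\begin{lemma}\label{l:red}
One of the following holds for all $j$ beyond some $j_0$.
\begin{enumerate}
\item[(i)] $\lambda_j\equiv(j-\alpha)v\pmod\fn$, for some $\alpha\in\bC$ and some unit $v$.
\item[(ii)] $\lambda_{j+q}\equiv\lambda_j\pmod\fn$, for some $q\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
First work modulo one minimal prime. By (\ref{lam}), the $\lambda_j$ are units lying in a finite-dimensional vector space. There are only finitely many such units up to scalars. To see this, take a normal projective compactification of the normalized variety. The divisors of these units are supported on the boundary and their poles are bounded. Their zeros are then bounded too, since a principal divisor has degree zero.

Write $\lambda_j=c_jv_j$, with $c_j\in\bC^*$ and $v_j$ in a finite set of pairwise non-proportional units. Then
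\[
 c_{j+1}v_{j+1}-c_jv_j=\delta v_j/v_j .
\]
If $v_{j+1}\ne v_j$, the pair $(v_j,v_{j+1})$ determines $c_j$. If this happens infinitely often, two of the $\lambda_j$ coincide, and by (\ref{lam}) the sequence is eventually periodic. Otherwise $v_j=v$ for large $j$, and $c_{j+1}-c_j=\delta v/v^2$ does not depend on $j$. So modulo each minimal prime we are in case (i) or (ii).

We must compare two minimal primes. Evaluate at a complex point of each. Since $\lambda_j=(w_{j+1}/w_j)t^{a_{j+1}-a_j}$, the ratios of the two values of $\lambda_j$ lie in a finitely generated subgroup of $\bC^*$. If the primes are of different types, such a group $H$ contains $j-\alpha$ for all large $j$. If they are of type (i) with $\alpha\ne\alpha'$, such a group $H$ contains $(j-\alpha)/(j-\alpha')$ for all large $j$.

Consider the ring generated over $\bZ$ by $H$ and $\alpha$, and in the second case also by $\alpha'$ and $(\alpha-\alpha')^{-1}$. It is finitely generated, so it maps to a number field. Reduction at a suitable prime of degree one maps it to a prime field $\mathbb F_\ell$. Choose a large $j$ with the same image as $\alpha$. In the first case the unit $j-\alpha$ maps to zero. In the second case $j-\alpha'$ also maps to zero, and hence so does the unit $\alpha-\alpha'$. Both are impossible. As there are finitely many minimal primes, the lemma follows.
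\end{proof}

The nilpotent elements of $B$ cannot be ignored: they account for the power sums in Section~\ref{s:poly}. We control them with the next lemma. Write $\Delta\xi_j=\xi_{j+1}-\xi_j$. Call a sequence in a finite-dimensional space \emph{recurrent} if it eventually satisfies a linear recurrence with constant coefficients.

\begin{lemma}\label{l:seq}
Let $(\xi_j)$ be a sequence in a finitely generated additive subgroup $H$ of $\bC^m$.
\begin{enumerate}
\item[(a)] Suppose $(j-\alpha)\Delta\xi_j=\Theta\xi_j+f(j)$ for large $j$, with $\Theta$ a matrix and $f$ a polynomial. Then $\xi_j$ is eventually a polynomial in $j$.
\item[(b)] Suppose $(\xi_j)$ is recurrent and its coordinates in a basis of $H$ have polynomial growth. Then it is eventually a polynomial in $j$ on each residue class of some modulus.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_1,\eta_2,\dots$ be a basis of $H$, and let $\sigma$ run over the automorphisms of $\bC$. The vectors $(\sigma\eta_i)_\sigma$ are linearly independent over $\bC$. Indeed, in a shortest relation with one coefficient equal to one, all coefficients are fixed by every automorphism, hence rational. Finitely many $\sigma$ already give independence. So the integer coordinates of an element of $H$ are fixed linear combinations of the entries of finitely many of its conjugates.

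(a) Apply $\Delta^l$ with $l>\deg f$. The sequence $\xi'_j=\Delta^l\xi_j$ satisfies
\[
 \xi'_{j+1}=\Bigl(1-\frac{l-\Theta}{j+l-\alpha}\Bigr)\xi'_j .
\]
If $l>\|\Theta\|+1$, the matrix has norm at most $1-1/j$ for large $j$, so $\xi'_j\to0$. For $l$ large enough the same holds for the finitely many conjugates. The integer coordinates of $\xi'_j$ therefore tend to zero, and so they vanish eventually.

(b) The conjugates are recurrent, so the integer coordinates are recurrent. The nonzero characteristic roots of an integer recurrent sequence form a Galois-stable set of algebraic integers. Polynomial growth puts them in the closed unit disc, and by Kronecker's theorem they are roots of unity.
\end{proof}

We will use twice the following uniqueness principle, which follows from the Blaschke condition applied to one variable at a time. A holomorphic function of polynomial growth on a product of right half-planes is zero if it vanishes on a product of infinite real arithmetic progressions.

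\begin{proposition}\label{p:rows}
If $A$ has polynomial growth and $As$ is minimal sufficient, then each row of $A$ is a polynomial in $j$ for all large $j$.
\end{proposition}

\begin{proof}
Say that $z$ \emph{has order $r$} if $\sum_jj^lz_j=0$ for $0\le l\le r$. It suffices to find $r$ such that $Az=0$ for all $z$ of order $r$ supported on large $j$. Minimality gives the following test. If $z$ has order $1$ and $y^z=c\in\bC$ in $B$, then $y^s(y^{z^+}-cy^{z^-})\in J$ for some $s$. Hence $Az=0$, and then $c=w^z$.

\emph{Case} (i). We may take $v=\lambda_{j_0}/(j_0-\alpha)$. For $j\ge j_0$ define $E_j\in\fn$ by
\begin{equation}\label{E}
 y_j=y_{j_0}\,(j_0-\alpha)_{j-j_0}\,v^{j-j_0}\exp E_j .
\end{equation}
If $z\in\ker A$ is supported on $j\ge j_0$, then $\exp\sum z_jE_j$ is a complex number congruent to one modulo $\fn$. Thus $\sum z_jE_j=0$. So $E_j$ is an additive function of $a_j$, and the $E_j$ lie in a finitely generated group. Computing $\lambda_j$ from (\ref{E}) both as $y_{j+1}/y_j$ and as $\delta y_j/y_j$ gives
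\begin{equation}\label{Erec}
 (j-\alpha)\exp\Delta E_j=(j_0-\alpha)+(j-j_0)\,v^{-2}\delta v+v^{-1}\delta E_j .
\end{equation}

We prove by induction on $i\ge1$ that $E_j=f(j)+\xi_j$ for large $j$, where $f$ is a polynomial with coefficients in $\fn$ and $\xi_j\in\fn^i$. For $i=1$ take $f=0$. Given the statement for $i$, work modulo $\fn^{i+1}$. There $\exp\Delta E_j=\exp\Delta f(j)+\Delta\xi_j$, so (\ref{Erec}) says that $(j-\alpha)\Delta\xi_j-v^{-1}\delta\xi_j$ is a polynomial in $j$. The $\xi_j$ lie in a finitely generated group. Apply a linear projection of $B/\fn^{i+1}$ onto their span. We obtain an equation as in Lemma~\ref{l:seq}(a), so $\xi_j$ is eventually a polynomial modulo $\fn^{i+1}$. This completes the induction.

As $\fn$ is nilpotent, $E_j$ is eventually a polynomial, of degree at most $r$ for some $r\ge1$. By (\ref{E}), $y^z$ is a constant for every $z$ of order $r$ supported on large $j$. The test gives $Az=0$.

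\emph{Case} (ii). Put $\hat y_{j+iq}=y_j(y_{j_0+q}/y_{j_0})^i$ for $j_0\le j<j_0+q$ and $i\ge0$. Define $E_j\in\fn$ by $y_j=\hat y_j\exp E_j$. As before, $\sum z_jE_j=0$ if $z\in\ker A$ is supported on $j\ge j_0$ and sums to zero on each residue class modulo $q$. So $E_j$ is an additive function of $a_j$ and of the indicators of these classes. The $E_j$ thus generate a finitely generated group, in which their coordinates have polynomial growth. Instead of (\ref{Erec}) we have
\[
 \frac{\hat y_{j+1}}{\hat y_j}\exp\Delta E_j=\frac{\delta\hat y_j}{\hat y_j}+\delta E_j ,
\]
where the first ratio is periodic and the second is linear in $j$ on each residue class.

Run the same induction with recurrent sequences in place of polynomials; these are closed under sums, products and linear maps. Each step gives $\xi_{j+1}=\Theta_j\xi_j+f_j$ with $\Theta_j$ periodic and $f_j$ recurrent. On each residue class this becomes a recursion with a constant matrix, so $\xi_j$ is recurrent. Hence $E_j$ is recurrent, and Lemma~\ref{l:seq}(b) applies.

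Replace $q$ by a suitable multiple. Then, for some $r\ge1$, we have $y^z=1$ for all $z$ of order $r$ supported on large multiples of $q$. By the test, $Az=0$ and $w^z=1$ for such $z$. So $p(s+z^+)=p(s+z^-)$ for all $s$ and all $p\in\cP$.

Finally, let $\nu,\nu'$ be $K$-tuples with entries at least two such that $[\nu]-[\nu']$ has order $r$. For $p\in\cP$, the function
\[
 \Psi(\zeta_1,\zeta_2)=\int(u_1\cdots u_K)^{\zeta_1}\bigl(u^{\zeta_2\nu}-u^{\zeta_2\nu'}\bigr)\,dC_K
\]
is bounded and continuous for $\operatorname{Re}\zeta_1\ge0$ and $\operatorname{Re}\zeta_2\ge1/2$, and holomorphic in the interior. Affine changes of the cluster sizes preserve the order. So by (\ref{camp}), $\Psi$ vanishes when $\zeta_1$ and $\zeta_2$ are large multiples of $q$. Therefore $\Psi(0,1)=0$, that is, $p([\nu])=p([\nu'])$. Minimality gives $A[\nu]=A[\nu']$.
\end{proof}

\section{The law of the atoms}\label{s:Kingman}

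This section proves Theorem~\ref{t:poly} and then Theorem~\ref{t:main}. We first show that $p$ satisfies difference equations in the sizes of large clusters. These become differential equations for the Campbell measures, from which $\mu$ can be recovered.

Assume that $\cP$ has a positive member and that, for $j\ge j_0\ge2$, the rows of $A$ are polynomials of degree at most $r$, where $r\ge1$. Put
\[
 c_j=\Bigl(\binom{j-j_0}{l}\Bigr)_{0\le l\le r}\in\bZ^{r+1},\qquad j\ge j_0 .
\]
The vectors $c_{j_0},\dots,c_{j_0+r}$ form a basis of $\bZ^{r+1}$. Let $\mathcal S$ be the semigroup generated by all the $c_j$, and write its elements as $b=(b_0,\dots,b_r)$. Put $g_j=\Gamma(j-\alpha)$ for real $\alpha$, and $g_j=1$ for $\alpha=-\infty$.

\begin{lemma}\label{l:diff}
After increasing $j_0$, there are $\alpha\in[-\infty,j_0)$, an integer $L\ge1$ and $\beta\in\mathcal S$ with the following properties.
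\begin{enumerate}
\item[(a)] $w^z=g^z$ for all $z\in\ker A$ supported on $j\ge j_0$.
\item[(b)] Fix $p\in\cP$ and a size index $s$. As $s'$ runs over the size indices supported on $j\ge j_0$, the formula
\[
 W\Bigl(\sum s'_jc_j\Bigr)=p(s+s')/g^{s'}
\]
defines a function $W$ on $\mathcal S$. All its $L$-fold differences in the coordinates $b_2,\dots,b_r$ are defined and vanish on $\beta+\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R'=\bC[y_j:j\ge j_0]$ and its ideal $J'=J\cap R'$ are stable under $\delta$. Let $B'$ be obtained from $R'/J'$ by inverting the $y_j$ with $j\ge j_0$. Then $B'\ne0$, and $y_j=w_jt^{c_j}$ for some units $t_0,\dots,t_r$. As in (\ref{lam}), $\lambda_j$ is a polynomial $\lambda(j)$, and $\lambda\,\Delta\lambda=\delta\lambda$. Over the fraction field of $B'$ modulo a minimal prime, comparison of degrees shows that $\lambda$ has degree at most one. So $\lambda(j)=(j-\alpha)v$ or $\lambda(j)=v$, and in the latter case we put $\alpha=-\infty$.

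The product $\prod_{i=0}^r\lambda_{j+i}^{(-1)^i\binom ri}$ equals $y^z=w^z$ for a vector $z$ of order $r$. It is therefore a real number determined by $w$ and $j$. As a function of $j$, it is identically one if $\alpha=-\infty$. Otherwise it is a rational function whose zeros and poles are $\alpha,\alpha-1,\dots,\alpha-r$. Thus $\alpha\in[-\infty,\infty)$, and $\alpha$ depends neither on the prime nor on $j_0$. Increase $j_0$ so that $j_0>\alpha$.

Modulo each minimal prime we now have $y_j=y_{j_0}(g_j/g_{j_0})v^{j-j_0}$, which proves (a). By (a), $W$ is well defined, and we may choose the units so that $y_j=g_jt^{c_j}$. Then $t^{c_{j+1}-c_j}$ is independent of $j$ modulo each minimal prime. Taking $j=j_0,j_0+1,\dots$ in turn shows that $t_2-1,\dots,t_r-1$ are nilpotent. So for some $L$, all products of $L$ of these elements vanish in $B'$. Multiplied by a suitable monomial $t^\beta$, these finitely many products are represented by elements of $J'$. This is (b).
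\end{proof}

To use (b), we need to know that $\beta+\mathcal S$ contains large boxes. This follows from Kamke's theorem \cite{Kamke}, which states the following. For $r\ge2$ there are positive integers $N_1,Q$ and reals $0<\kappa_l<\kappa_l'$, $2\le l\le r$, such that the system
\[
 x_1^l+\dots+x_{N_1}^l=Z_l,\qquad1\le l\le r,
\]
has a solution in non-negative integers whenever the $Z_l$ are multiples of $Q$, $Z_1$ is sufficiently large, and $\kappa_l<Z_l/Z_1^l<\kappa_l'$ for $2\le l\le r$.

Let $\tau_i$ be the operator that lowers $\nu_i$ by one.

\begin{lemma}\label{l:cone}
There are $D$ and $K_0\ge2$ such that, for each $K\ge K_0$, some nonempty open convex cone $\mathcal C\subset(0,\infty)^K$ has the following property. For every $p\in\cP$ and every $s$, the function
\[
 h(\nu)=p(s+[\nu])\big/\textstyle\prod_ig_{\nu_i}
\]
is annihilated, at all sufficiently large integer points of $\mathcal C$, by every product of $D+1$ operators of the form $\tau_i-\tau_{i'}$. If $r=1$, we can take $D=0$ and $K_0=2$.
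\end{lemma}

\begin{proof}
If $r=1$, then $h$ depends only on $\sum\nu_i$ when all $\nu_i\ge j_0$. Let $r\ge2$, and put $K_0=\beta_0+r(Q-1)+N_1$. Pad one of Kamke's solutions with zeros and perturb it. This gives a point $x\in(0,\infty)^K$ with $\kappa_l<\sum x_i^l/(\sum x_i)^l<\kappa_l'$ for $2\le l\le r$. Let $\mathcal C$ be a narrow cone around $x$.

Let $\nu\in\mathcal C$ be an integer point with $m=\sum\nu_i$ large. We claim that, for a fixed small $\varepsilon>0$, every $b\in\bZ^{r+1}$ with
\[
 b_0=K,\qquad\Bigl|b_l-\sum_i(c_{\nu_i})_l\Bigr|\le\varepsilon m^l\quad(1\le l\le r)
\]
lies in $\beta+\mathcal S$. Subtract $\beta$ from $b$. Then subtract $K-\beta_0-N_1$ vectors chosen from $c_{j_0},\dots,c_{j_0+r}$, so that the coordinates $1,\dots,r$ of the remainder are divisible by $Q$. Converting from binomial coefficients to powers gives integers $Z_l$ that satisfy Kamke's conditions. So the remainder is a sum of $N_1$ vectors $c_j$, which proves the claim.

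By Lemma~\ref{l:diff}(b), on this box and for fixed $b_1$, the function $W$ is a polynomial of degree less than $L$ in $b_2,\dots,b_r$. Hence, among the points within bounded distance of $\nu$ that have a given sum, $h$ is a polynomial of degree at most $D=r(L-1)$.
\end{proof}

On a simplex $\{u_i>0,\ \sum u_i=\text{const}\}$ in $\mathbb R^K$ we write $du=du_1\cdots du_{K-1}$.

\begin{lemma}\label{l:dens}
Let $\alpha>-\infty$, $K\ge K_0$ and $p\in\cP$. For almost every $\omega'$, the conditional measure of $u$ under $C_K$ has the form
\[
 F(u)\prod_iu_i^{-1-\alpha}\,du\quad\text{on}\quad\Bigl\{\sum u_i=1-|\omega'|\Bigr\},
\]
where $F$ is a symmetric non-negative polynomial of degree at most $D$.
\end{lemma}

\begin{proof}
Put $\varphi_\nu(u)=\prod u_i^{\nu_i-\alpha-1}/\Gamma(\nu_i-\alpha)$, so that $\partial_i\varphi_\nu=\tau_i\varphi_\nu$. By (\ref{camp}), $h(\nu)=\int\varphi_\nu\prod u_i^{1+\alpha}\,p_{\omega'}(s)\,dC_K$. Let $\mathcal D$ be a product of $D+1$ operators $\partial_i-\partial_{i'}$. By Lemma~\ref{l:cone},
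\begin{equation}\label{pde}
 \int(\mathcal D\chi)(u)\prod_iu_i^{1+\alpha}\,p_{\omega'}(s)\,dC_K=0
\end{equation}
for $\chi=\prod u_i^{\nu_i-\alpha-1}$ and all large integer points $\nu\in\mathcal C$.

As a function of $\nu$, the left side is holomorphic and of polynomial growth for $\operatorname{Re}\nu_i>D+2$. Take $K$ linearly independent integer vectors in $\mathcal C$ as coordinate directions. The uniqueness principle shows that (\ref{pde}) holds for all such $\nu$.

Any $\chi\in C_c^\infty((0,\infty)^K)$ is the product of $\prod u_i^{D+2-\alpha}$ and a smooth function. Approximating that function by polynomials in $C^{D+1}([0,1]^K)$ extends (\ref{pde}) to $\chi$. Since $s$ is arbitrary, the identity holds conditionally on almost every $\omega'$, for a countable dense set of $\chi$. So the conditional measure multiplied by $\prod u_i^{1+\alpha}$ is a distribution on the open simplex whose derivatives of order $D+1$ all vanish. It is therefore a polynomial.
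\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
Put $K=\max\{K_0,D+1\}$, and fix $p\in\cP$ with measure $\mu$. We describe the restriction of $\mu$ to $\{N\ge K\}$.

Suppose first that $\alpha=-\infty$. Apply $(\tau_1-\tau_2)^{2D+2}$ to (\ref{camp}) with $s=0$, at a point deep in $\mathcal C$. The result is zero, and it is the integral of $(u_1-u_2)^{2D+2}$ times a positive function. So $u_1=u_2$ almost everywhere under $C_K$. All atoms are then equal on $\{N\ge K\}$, as required. From now on let $\alpha$ be real.

\emph{Step 1: the range of $\alpha$, and finitely many atoms.} A nonzero polynomial of degree at most $D$ on a simplex with more than $D$ facets cannot vanish on all the facets. So $F\prod u_i^\gamma$ is integrable only if $\gamma>-1$. For a positive member we have $C_K\ne0$ and $\int\prod u_i\,dC_K\le1$. Hence $\alpha<1$.

For finite $m\ge K$, apply Lemma~\ref{l:dens} to $C_m$ on the set where $\omega'$ has no atoms. This is a finite measure, so it is zero unless $\alpha<0$. In that case, given $N=m$ and the dust $1-\rho$, the law of $\omega$ is a polynomial of weight at most $D$ in the $\pi_l$ times $G_{\alpha,m,\rho}$.

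\emph{Step 2: removing the polynomial.} Now restrict $\mu$ to $\{N=\infty\}$, and let $k\ge K$. On a simplex in $\mathbb R^k$ the functions $\pi_2,\dots,\pi_D$ of the whole paintbox are algebraically independent. So the polynomial of Lemma~\ref{l:dens} can be written uniquely as a polynomial of weight at most $D$ in them. Normalize its coefficient vector to have length one.

The measure $C_{k+1}$ is obtained from $C_k$ by choosing one more atom from $\omega'$. Comparing the two descriptions of the conditional measure of the first $k$ atoms shows that the normalized polynomials agree. So, for almost every $\omega$, the same polynomial $F=F_\omega$ is obtained whichever finite set of at least $K$ atoms is removed. We carry $F$ along as a mark of the paintbox. The measure $\mu'=\mu/F$ then has Campbell measures
\begin{equation}\label{Mk}
 \prod_iu_i^{-1-\alpha}\,du\;M_k(d\omega',dF)
\end{equation}
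for some measures $M_k$ on $\{|\omega'|<1\}$.

Each $M_k$ is finite on $\Omega_\eta=\{|\omega'|<1-\eta\}$, for $\eta>0$. Indeed, $\int\prod u_i\,dC_k\le1$, and $\int|F|\prod u_i^{-\alpha}du$ is a positive continuous function of $(\omega',F)$ on the compact set where $|\omega'|\le1-\eta$ and $F$ is normalized.

Put $\Lambda(dv)=v^{-1-\alpha}dv$ on $(0,1]$. Comparing (\ref{Mk}) for $k$ and $k+1$ gives, for $\phi\ge0$,
\begin{equation}\label{mecke}
 \int\sum_{v\in\omega}\phi(v,\omega\setminus v)\,dM_k
 =\int\!\!\int_0^{1-|\omega|}\phi(v,\omega)\,\Lambda(dv)\,dM_{k+1},
\end{equation}
where the sum is over atoms and the mark is suppressed. If $\alpha<0$, then $\Lambda$ is finite, and (\ref{mecke}) gives $\int_{\Omega_\eta}N\,dM_k<\infty$. So $\mu(N=\infty)=0$, and we are done. Assume $0\le\alpha<1$.

\emph{Step 3: the intensity.} The rest of the proof follows the classical identification of canonical Gibbs states with mixed Poisson processes; compare \cite{NZ}. Let $\theta_\varepsilon(\omega)$ be the number of atoms in $[\varepsilon,1]$ divided by $\Lambda([\varepsilon,1])$. Since $\Lambda([\varepsilon,1])\to\infty$, the normalized restriction of $\Lambda$ to $[\varepsilon,1]$ tends to the point mass at zero. Applying (\ref{mecke}) twice, we obtain
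\[
 \int_{\Omega_\eta}\theta_\varepsilon\theta_{\varepsilon'}\,dM_k\longrightarrow M_{k+2}(\Omega_\eta)
 \qquad(\varepsilon,\varepsilon'\to0).
\]
Here the diagonal terms contribute at most $M_{k+1}(\Omega_\eta)/\Lambda([\min\{\varepsilon,\varepsilon'\},1])$.

Thus $\theta_\varepsilon$ converges in $L^2(\Omega_\eta,M_k)$. Define the limit $\theta$ along one subsequence that converges almost everywhere for all $k$ and $\eta$. It is unchanged when finitely many atoms are added or removed. For continuous $\phi$, (\ref{mecke}) gives
\[
 \int_{\Omega_\eta}\phi\,\theta\,dM_k=\int_{\Omega_\eta}\phi\,dM_{k+1},
\]
that is, $M_{k+1}=\theta M_k$. By (\ref{mecke}) again, $M_k$-almost every paintbox with $\theta=0$ has no atoms. So $\theta>0$ almost everywhere.

\emph{Step 4: identification.} Iterate (\ref{mecke}) with $M_{k+1}=\theta M_k$, removing all atoms of size at least $\varepsilon$. This shows the following for $M_k$ restricted to $\Omega_\eta$. Given the mark, the dust and the atoms smaller than $\varepsilon$, the other atoms form a Poisson process of intensity $\theta\Lambda$ on $[\varepsilon,1]$, conditioned on $|\omega|<1-\eta$.

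Let $\varepsilon\to0$. The mass of the small atoms tends to zero. The sum of the full Poisson process has a continuous law that charges every neighbourhood of zero, so the conditioned laws converge. Letting $\eta\to0$, we find that $M_k$ is a $\sigma$-finite mixture, over $(\theta,\rho,F)$, of the following measures: dust of mass $1-\rho$, together with the Poisson process of intensity $\theta\Lambda$ restricted to the event that its sum is less than $\rho$.

By the Mecke formula \cite{LP}, the product of $\prod u_i^{-1-\alpha}du$ with one of these measures is proportional to the $k$-th Campbell measure of the same Poisson process conditioned to have sum $\rho$, with dust $1-\rho$. That law is $G_{\alpha,\theta\rho^{-\alpha},\rho}$. A measure on $\{N=\infty\}$ is determined by its $k$-th Campbell measure. So $\mu'$ is a mixture of these laws, and $\mu=F\mu'$ has the asserted form.
\end{proof}

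\begin{proof}[Proof of Theorem~\ref{t:main}]
Assertion (3) follows from Proposition~\ref{p:rows} and Theorem~\ref{t:poly}. By Proposition~\ref{p:conv}, $\cP(A,w)\subset\cP(A_r,w_\alpha)$ for some $r$. Let $z$ have order $r$ and be supported on $j\ge2$. Then $p(z^+)=w_\alpha^z\,p(z^-)$ for all $p\in\cP(A,w)$. Minimality gives $Az=0$, which proves (1).

Using a positive member we also get $w^z=w_\alpha^z$, so $\log(w_j/w_{\alpha,j})$ is a polynomial on $j\ge2$. By Lemma~\ref{l:diff}(a), it agrees for large $j$ with a linear combination of the rows of $A$. By (1), the two agree for all $j\ge2$. This proves (2).
\end{proof}

\section{The probability of a new species}\label{s:new}

The Good--Turing estimate of the probability of a new species is $s_1/n$, and its refinements use $s_2,s_3,\dots$ as well. In this last section we find all positive partition structures for which this probability depends on such counts only. Nothing is assumed about the other predictive probabilities, about the form of $p$, or about minimality. The case where the probability depends only on $n$ and $k$ is the characterization of Gibbs-type priors in \cite{DeBlasi}; see also \cite{BBFT}.

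\begin{theorem}\label{t:new}
For a positive partition structure $p$, the following are equivalent.
\begin{enumerate}
\item For some $r$, the probability $p(s+e_1)/p(s)$ of a new species depends only on $(n,k,s_1,\dots,s_r)$.
\item It depends only on $(n,k,s_1)$.
\item For some $\alpha\in[-\infty,1)$, the measure $\mu$ is a mixture of laws $G_{\alpha,\theta,\rho}$ and of paintboxes with at most one atom.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{p:conv} shows that (3) implies (2), and (2) implies (1) trivially. Assume (1), and put $As=(n,k,s_1,\dots,s_r)$. We show that each $q_j(s)=p(s+e_j)/p(s)$ depends only on $As$. The induction is on $n(s)+j$ and, for a fixed value of this sum, on $j$. The case $j=1$ is the assumption.

Let $s^{(i)}=s-e_i+e_{i+1}$ and $f_i(s)=s_i\,p(s^{(i)})/p(s)$, with $f_i(s)=0$ if $s_i=0$. Apply (\ref{cons}) to $s+e_j$ and divide by $p(s)$. This gives
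\[
 q_{j+1}(s)=q_j(s)\bigl(1-q_1(s+e_j)\bigr)-\sum_if_i(s)\,q_j(s^{(i)}).
\]
By induction, every $q$ on the right is a function of the statistic of its argument.

For $i\le r$, the number $f_i(s)=s_i\,q_{i+1}(s-e_i)/q_i(s-e_i)$ depends only on $As$, again by induction. For $i>r$, the vector $As^{(i)}$ is the same for all $i$, and
\[
 \sum_{i>r}f_i(s)=1-q_1(s)-\sum_{i\le r}f_i(s).
\]
So $q_{j+1}(s)$ depends only on $As$.

By Proposition~\ref{p:pred}, $p\in\cP(A,w)$ for some $w$. For $j>r$ the rows of $A$ have degree at most one. Theorem~\ref{t:poly}, with $D=0$ and $K=2$, now gives (3).
\end{proof}

\begin{remark}
The laws in (3) are the contaminated Gibbs-type priors of \cite{CCO}, with the amount of dust allowed to be random and to depend on $\theta$, together with the degenerate paintboxes. So if a positive partition structure lets the number of doubletons influence the probability of a new species, that probability must depend on $s_j$ for infinitely many $j$. The polynomial Gibbs partitions of Section~\ref{s:poly} do this while keeping a sufficient statistic of finite dimension.
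\end{remark}

\end{document}
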